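\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},lmargin=80pt,tmargin=90pt]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\cyc}{\operatorname{cyc}}

\begin{document}

\title[Faithfulness on tensor superspace]{An elementary proof of the faithfulness bound for tensor superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

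\begin{abstract}
Coulembier, Etingof, Kleshchev and Ostrik found the exact range of degrees in which the symmetric group algebra is faithful on tensor superspace in odd characteristic. We give a short proof of their theorem that takes place inside the group algebra. It also produces an explicit relation of minimal degree.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\kk$ is a field of characteristic $p>2$, and $V=\kk^{m|n}$ is the super vector space of dimension $m|n$. Permuting tensor factors, with the usual sign rule, gives algebra morphisms
\[
\Phi^{(r)}_{m|n}\,:\;\kk S_r\;\to\;\End_{GL(m|n)}(V^{\otimes r}).
\]

Over a field of characteristic zero, the analogous morphism is injective precisely for $r\le m+n+mn$, see \cite{BR}. That the answer changes in characteristic $p$ was noticed in \cite{CEO}. The complete answer is the main theorem of Coulembier, Etingof, Kleshchev and Ostrik \cite[Theorem~A]{CEKO}. It is symmetric in $m$ and $n$.

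\begin{MainTheorem}\label{TA}
Suppose that $m\ge n$ and put $d=(p+n-m)/2$. The morphism $\Phi^{(r)}_{m|n}$ is injective if and only if $r\le r_p(m,n)$, where
\[
r_p(m,n)\;=\;\begin{cases}
m+(p-1)n&\mbox{ if } d<2;\\
m+n+mn&\mbox{ if } d>n;\\
\lceil (n+1)p-1-d^2\rceil&\mbox{ if } 2\le d\le n.
\end{cases}
\]
\end{MainTheorem}

The proof in \cite{CEKO} uses the theory of signed Young modules \cite{Do} and the classification of simple modules over Schur superalgebras \cite{Do,BK} to reach a question about weights of $GL(r|r)$-modules. The lower bound then comes from a computation with lowering operators in the hyperalgebra, and the upper bound from odd reflections.

The proof given here needs none of these tools, nor any representation theory in characteristic zero. Both bounds come from one coset identity for symmetrisers (Lemma~\ref{LemMove}), and no outside result is used. We prove the theorem in the following form, see \S\ref{SecMain}. We write $\cyc(\sigma)$ for the number of cycles of $\sigma$, fixed points included.

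\begin{MainTheorem}\label{TB}\leavevmode
\begin{enumerate}
\item[{\rm (i)}] We have $r_p(m,0)=m$ and, for $m\ge n\ge1$,
\[r_p(m,n)\;=\;r_p(m-1,n-1)+\min(p,\,m+n+1).\]
\item[{\rm (ii)}] Let $1\le s\le\min(p-1,n+1)$ and $r=s(m+1)+(p-s)(n+1-s)$. Let $w_0\in\kk S_r$ be a product, on disjoint sets of points, of $m+1$ symmetrisers of size $s$ and $n+1-s$ skew symmetrisers of size $p-s$. Then
\[w_0\sum_{\sigma\in S_r}(-s)^{\cyc(\sigma)}\sigma\]
is a non-zero element of $\ker\Phi^{(r)}_{m|n}$. If $m\ge n$, some choice of $s$ gives $r=r_p(m,n)+1$.
\end{enumerate}
\end{MainTheorem}

The lower bound is an induction which follows the recursion in (i). For the upper bound, we suppose that the element in (ii) acts non-trivially, compute one central character in two ways, and find that the residue $n-m$ occurs with two different multiplicities.

Several ingredients have a history. The degrees in (ii), and their minimisation as a quadratic function of $s$, are taken from \cite[\S2.1]{CEKO}. Corollary~\ref{CorHook} is a group algebra version of the Koszul homotopy, or equivalently of the $\mathfrak{gl}(1|1)$-relation behind the computations in \cite{BK,CEKO}. The factorisation \eqref{EqJucys} is due to Jucys \cite{Ju}, and Lemma~\ref{LemContent} is a signed version of an eigenvalue computation going back to Murphy \cite{Mu}. Modules killed by both a symmetriser and a skew symmetriser, as in \S\ref{SecUpper}, occur in the description of the maximal ideals of $\kk S_\infty$ in \cite{BaK,Co}. The weights $\gamma^{\cyc(\sigma)}$ are familiar from the work of Razmyslov and Kemer on trace identities, see \cite{Sa}.

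Section~\ref{SecPrel} sets up the identities we need in the group algebra. Theorems~\ref{TA} and~\ref{TB} are proved in Section~\ref{SecInj}. Section~\ref{SecSurj} records the consequence for surjectivity drawn in \cite{CEKO}.

\section{Preliminaries}\label{SecPrel}

\subsection{Symmetrisers}

\subsubsection{}
Let $X$ be a finite set with symmetric group $S_X$. All modules are left modules. For $B\subset X$ we put
\[
x_B^+=\sum_{\sigma\in S_B}\sigma\qquad\mbox{and}\qquad x_B^-=\sum_{\sigma\in S_B}\sign(\sigma)\,\sigma .
\]
From now on, a \emph{symmetriser} is any product
\[w=x_{B_1}^{\epsilon_1}\cdots x_{B_N}^{\epsilon_N}\;\in\;\kk S_X,\qquad \epsilon_l=\pm1,\]
where the \emph{blocks} $B_1,\dots,B_N\subset X$ are pairwise disjoint and possibly empty. The blocks and signs are part of the data, and the factors commute. The block $B_l$ is \emph{even} if $\epsilon_l=1$ and \emph{odd} otherwise. We say that $w$ has \emph{type} $(m|n)$ if its blocks cover $X$, with $m$ of them even and $n$ odd.

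Conjugation by $S_X$ preserves the type. Every symmetriser is fixed by the anti-automorphism $*$ of $\kk S_X$ given by $\sigma^*=\sigma^{-1}$.

\begin{definition}
A $\kk S_X$-module $D$ is \emph{$(m|n)$-null} if $wD=0$ for all symmetrisers $w$ of type $(m|n)$.
\end{definition}

\subsubsection{}\label{Peel}
Two properties are immediate from the definition. Firstly, tensoring with the sign module turns $(m|n)$-null modules into $(n|m)$-null modules. Secondly, let $D$ be $(m|n)$-null, and let $w$ have $m'\le m$ even and $n'\le n$ odd blocks, whose union has complement $Y$. Then $wD$ is an $(m-m'\,|\,n-n')$-null $\kk S_Y$-module.

\begin{lemma}\label{LemMove}
Let $B$ be a block of a symmetriser $w$, with sign $\epsilon$, and let $j$ be a point of another block. Let $w'$ be obtained from $w$ by moving $j$ into $B$. If $D$ is a module with $w'D=0$, then $\sum_{i\in B}(i\,j)$ acts on $wD$ as the scalar $-\epsilon$.
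\end{lemma}
\begin{proof}
Let $w''$ be obtained from $w$ by deleting $j$ from its block. Summing over the cosets of the stabiliser of $j$ gives
\[
w'=\Big(1+\epsilon\sum_{i\in B}(i\,j)\Big)w''\qquad\mbox{and}\qquad w\in w''\,\kk S_X.
\]
Hence $\big(1+\epsilon\sum_{i\in B}(i\,j)\big)wD\subset w'D=0$.
\end{proof}

\begin{corollary}\label{CorHook}
Let $B,C\subset X$ be disjoint, with $x_B^+x_C^-D\ne0$ and $p\nmid |B|+|C|$. Then $x^+_{B\cup\{j\}}D\neq0$ for some $j\in C$, or $x^-_{C\cup\{i\}}D\ne0$ for some $i\in B$.
\end{corollary}
\begin{proof}
Otherwise Lemma~\ref{LemMove} applies to every move between $B$ and $C$. Consider the action of $\sum_{i\in B,\,j\in C}(i\,j)$ on $x_B^+x_C^-D$. Summing first over $i$, we find the scalar $-|C|$. Summing first over $j$, we find $|B|$. So $|B|+|C|=0$ in $\kk$, a contradiction.
\end{proof}

\subsection{Jucys--Murphy elements}

\subsubsection{}
Now take $X=\{1,\dots,r\}$ and set $L_j=\sum_{i<j}(i\,j)$. For an indeterminate $q$, we have
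\begin{equation}\label{EqJucys}
z(q)\;:=\;\sum_{\sigma\in S_r}q^{\cyc(\sigma)}\sigma\;=\;(q+L_1)(q+L_2)\cdots(q+L_r).
\end{equation}
This follows by induction on $r$. Indeed, each element of $S_r$ is uniquely of the form $\tau$ or $\tau\cdot(i\,r)$ with $\tau\in S_{r-1}$ and $i<r$, and its number of cycles exceeds that of $\tau\in S_{r-1}$ by $1$ or $0$ respectively. The first expression shows that $z(q)$ is central and fixed by $*$.

\subsubsection{}
A symmetriser is \emph{standard} if its blocks $B_1,\dots,B_N$ are consecutive intervals which cover $\{1,\dots,r\}$ in this order. In that case, the \emph{contents} of $B_l$ are the elements
\begin{equation}\label{EqContent}
a\,\epsilon_l-(\epsilon_1+\dots+\epsilon_{l-1})\;\in\;\kk,\qquad 0\le a<|B_l|.
\end{equation}
The contents of all the blocks together form a multiset $\Gamma(w)$ of size $r$.

\begin{lemma}\label{LemContent}
Let $w$ be a standard symmetriser and $D$ a module. Assume that $w'D=0$ whenever $w'$ is obtained from $w$ by moving one point into an earlier block. Then $z(q)$ acts on $wD$ as multiplication by $\prod_{\gamma\in\Gamma(w)}(q+\gamma)$.
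\end{lemma}
\begin{proof}
Let $j\in B_l$ be preceded by $a$ points of $B_l$. Each of the $a$ corresponding transpositions in $L_j$ acts on $wD$ as $\epsilon_l$. For $k<l$, the sum $\sum_{i\in B_k}(i\,j)$ acts on $wD$ as $-\epsilon_k$, by Lemma~\ref{LemMove}. So $L_j$ acts as the scalar \eqref{EqContent}, and we conclude by \eqref{EqJucys}.
\end{proof}

\subsection{Tensor superspace}
We fix a homogeneous basis of $V$. The adjacent transpositions in $S_r$ act on $V^{\otimes r}$ by interchanging two factors, with a sign $-1$ when both are odd.

\begin{lemma}\label{LemKer}
An element $f\in\kk S_r$ lies in $\ker\Phi^{(r)}_{m|n}$ if and only if the left ideal $\kk S_r\,f^*$ is $(m|n)$-null.
\end{lemma}
\begin{proof}
Let $v\in V^{\otimes r}$ be a tensor product of basis vectors. The positions occupied by each of the $m+n$ basis vectors form the blocks of a symmetriser $w$ of type $(m|n)$, and every symmetriser of this type arises in this way. Let $H\le S_r$ be the subgroup preserving each block. It acts on $v$ and on $w$ by the same character. The translates of $v$ by representatives of $S_r/H$ are linearly independent, as are those of $w$. Hence $v$ and $w$ have the same left annihilator in $\kk S_r$.

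The kernel is a two-sided ideal. So it contains $f$ if and only if $f\,\kk S_r\,w=0$ for all $w$ of type $(m|n)$. Applying $*$ turns this condition into $w\,\kk S_r\,f^*=0$.
\end{proof}

\section{Injectivity}\label{SecInj}

\subsection{Main result and examples}\label{SecMain}

For $m\ge n\geq 0$ we define
\begin{equation}\label{Eqt}
t(m,n)\;:=\;m-n+\sum_{i=1}^n\min(p,\;m-n+2i+1).
\end{equation}
Thus $t(m,0)=m$, and $t(m,n)=t(m-1,n-1)+\min(p,m+n+1)$ for $n\ge 1$. We also put
\[
r_s\;:=\;s(m+1)+(p-s)(n+1-s).
\]

\begin{theorem}\label{ThmMain}
For $m\ge n$, the morphism $\Phi^{(r)}_{m|n}$ is injective if and only if $r\le t(m,n)$.
\end{theorem}

We deduce this from the following proposition, whose two parts are proved in \S\ref{SecLower} and \S\ref{SecUpper}.

\begin{prop}\label{PropMain}\leavevmode
\begin{enumerate}
\item[{\rm (i)}] If $m\ge n$ and there is a non-zero $(m|n)$-null $\kk S_X$-module, then $|X|>t(m,n)$.
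\item[{\rm (ii)}] For $1\le s\le\min(p-1,n+1)$, the element in Theorem~\ref{TB}(ii) is non-zero and lies in $\ker\Phi^{(r_s)}_{m|n}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Part (i) and Lemma~\ref{LemKer} give injectivity for $r\le t(m,n)$.

For $1\le s\le n+1$ we have $r_s=s(m-n+s)+p(n+1-s)$, that is,
\[
r_s-1\;=\;m-n+\sum_{i=1}^{s-1}(m-n+2i+1)+\sum_{i=s}^n p.
\]
Comparison with \eqref{Eqt} shows that $r_s-1\ge t(m,n)$. Equality holds when $s-1$ is the number of $i\in\{1,\dots,n\}$ with $m-n+2i+1<p$. This $s$ satisfies $s=1$ or $2s-1<p$, so $s<p$. By part (ii), the kernel is non-zero for $r=t(m,n)+1$. It remains non-zero for larger $r$, by the inclusions $S_r\subset S_{r+1}$.
\end{proof}

\subsubsection{Deduction of Theorems~\ref{TA} and~\ref{TB}}
We have just seen that $t(m,n)$ is the minimum of
\[r_s-1\;=\;(n+1)p-1-d^2+(s-d)^2\]
over the integers $1\le s\le n+1$. Note that $2d$ is an integer. If $d<2$, the minimum is attained at $s=1$ and equals $m+(p-1)n$. If $d>n$, it is attained at $s=n+1$ and equals $m+n+mn$. If $2\le d\le n$, it is attained at $s=\lfloor d\rfloor$, where $(s-d)^2\in\{0,\frac14\}$, and so equals $\lceil(n+1)p-1-d^2\rceil$. Hence $t(m,n)=r_p(m,n)$, and both theorems follow. The symmetry in $m$ and $n$ follows from Lemma~\ref{LemKer} by twisting with the sign.

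\begin{example}\leavevmode
\begin{enumerate}
\item[(i)] For $s=1$, the element in Theorem~\ref{TB}(ii) is a non-zero multiple of $\sum_\sigma\sign(\sigma)\sigma$, in degree $m+1+(p-1)n$.
\item[(ii)] For $p=5$ and $m=n=7$, formula \eqref{Eqt} gives $3+6\cdot5=33$. A relation of degree $34$ is obtained for $s=2$, with eight even blocks of size $2$ and six odd blocks of size $3$.
\end{enumerate}
\end{example}

\subsection{Lower bound}\label{SecLower}
For a non-zero $\kk S_X$-module $D$, we define
\[
h(D)\;:=\;\max\{\,|B|+|C|\;:\;B,C\subset X\mbox{ disjoint},\;\; x_B^+x_C^-D\ne0\,\}.
\]

\begin{lemma}\label{LemHook}
For all $m,n\ge0$, a non-zero $(m|n)$-null module $D$ has $h(D)\ge\min(p,m+n+1)$.
\end{lemma}
\begin{proof}
The set $X$ is not empty, since otherwise $1$ would be a symmetriser of type $(m|n)$. Hence $h:=h(D)\ge1$, which settles the case $m+n=0$. We proceed by induction on $m+n$. We may assume that $h<p$ and, after tensoring with the sign module if necessary, that $m\ge1$.

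Choose $B\subset X$ of maximal size with $D':=x_B^+D\ne0$. By \ref{Peel}, this is an $(m-1|n)$-null $\kk S_{X\setminus B}$-module, so $h(D')\ge\min(p,m+n)$. It therefore suffices to show that $h(D')<h$.

Since $D'\subset D$, we have $h(D')\le h$. Suppose that equality holds, and take disjoint $B',C\subset X\setminus B$ with $x_{B'}^+x_C^-D'\ne0$ and $|B'|+|C|=h$. The choice of $B$ gives $|B'|\le|B|$, while $x_B^+x_C^-D\neq0$ gives $|B|+|C|\le h$. Thus $|B'|=|B|$. Now apply Corollary~\ref{CorHook} to $D'$ and the sets $B',C$. The first alternative gives $x^+_{B'\cup\{j\}}D\ne0$, contrary to the choice of $B$. The second gives $x_B^+x^-_{C\cup\{i\}}D\ne0$, contrary to $h(D)=h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropMain}(i)]
Let $D\neq 0$ be $(m|n)$-null. We use induction on $n$. If $n=0$ then $|X|>m$, since otherwise $1$ is a symmetriser of type $(m|0)$, with blocks of size at most one.

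Let $n\ge1$. Lemma~\ref{LemHook} provides disjoint $B,C$ with $|B|+|C|\ge\min(p,m+n+1)$ and $x_B^+x_C^-D\ne0$. By \ref{Peel}, the latter is an $(m-1|n-1)$-null module for the symmetric group on $X\setminus(B\cup C)$. Hence
\[|X|\;>\;t(m-1,n-1)+\min(p,m+n+1)\;=\;t(m,n).\qedhere\]
\end{proof}

\subsection{Upper bound}\label{SecUpper}
Fix $1\le s\le\min(p-1,n+1)$, and set $u=p-s$, $b=n+1-s$ and $r=r_s$. Up to conjugation, the element $w_0$ of Theorem~\ref{TB}(ii) is the standard symmetriser whose blocks are, in this order,
\begin{center}
$m$ even blocks of size $s$,\qquad $b$ odd blocks of size $u$,\qquad one even block of size $s$.
\end{center}
As $u=-s$ in $\kk$, the element to be studied is
\[\kappa\;:=\;w_0\,z(u)\;=\;\kappa^*.\]
Call a block \emph{overfull} if it is even of size greater than $s$, or odd of size greater than $u$.

\begin{lemma}\label{LemFull}\leavevmode
\begin{enumerate}
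\item[{\rm (i)}] A symmetriser with an overfull block annihilates the ideal $z(u)\,\kk S_r$.
\item[{\rm (ii)}] We have $\kappa\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k\geq 0$ and $\epsilon=\pm1$, put
\[\pi_k^\epsilon\;:=\;u\,(u+\epsilon)\cdots(u+(k-1)\epsilon)\;\in\;\kk.\]
Then $\pi_k^+=0$ if and only if $k>s$, and $\pi_k^-=0$ if and only if $k>u$.

For $B=\{1,\dots,k\}$, equation \eqref{EqJucys} gives
\[x_B^\epsilon\,z(u)\;=\;\pi_k^\epsilon\;x_B^\epsilon\,(u+L_{k+1})\cdots(u+L_r).\]
Since $z(u)$ is central, part (i) follows by conjugation.

Applying the trivial or the sign character to \eqref{EqJucys} for $S_k$ gives
\[\sum_{\sigma\in S_k}u^{\cyc(\sigma)}=\pi_k^+\qquad\mbox{and}\qquad\sum_{\sigma\in S_k}\sign(\sigma)\,u^{\cyc(\sigma)}=\pi_k^-.\]
The coefficient of the identity in $w_0z(u)$ is the product of these sums over the blocks of $w_0$. It thus equals $(\pi_s^+)^{m+1}(\pi_u^-)^b\ne0$.
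\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropMain}(ii)]
By Lemmata~\ref{LemKer} and~\ref{LemFull}(ii), we need to show that $D:=\kk S_r\,\kappa$ is $(m|n)$-null.

Moving a point of $w_0$ into another block makes that block overfull. By Lemma~\ref{LemFull}(i), we can therefore apply Lemma~\ref{LemContent} to $w_0$ and the module $z(u)\,\kk S_r$. It shows that $z(q)$ acts on $\kappa$ as $\prod_{\gamma\in\Gamma(w_0)}(q+\gamma)$. Being central, $z(q)$ acts in the same way on all of $D$.

Suppose that $D$ is not $(m|n)$-null. Consider the symmetrisers $w$ of type $(m|n)$ with $wD\ne0$, with the even blocks listed first. Choose one whose sequence of block sizes is lexicographically maximal. After conjugating, we may assume that $w$ is standard. By maximality, Lemma~\ref{LemContent} applies to $w$ and $D$. Unique factorisation in $\kk[q]$ now gives
\begin{equation}\label{EqSame}
\Gamma(w)\;=\;\Gamma(w_0).
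\end{equation}

As $D\subset z(u)\,\kk S_r$, no block of $w$ is overfull. So the first $m+b$ blocks of $w$ have the same signs as those of $w_0$ and are no larger. By \eqref{EqContent}, their contents form a submultiset of the contents of the first $m+b$ blocks of $w_0$. It then follows from \eqref{EqSame} that each content of the last block of $w_0$ occurs in one of the remaining blocks $B_{m+l}$ of $w$, where $b<l\le n$.

One content of the last block of $w_0$ is
\[(s-1)-(m-b)\;=\;n-m.\]
On the other hand, each content of $B_{m+l}$ has the form
\[-a-(m-l+1)\;=\;n-m-(n+1-l+a),\qquad 0\le a\le u-1.\]
Here $1\le n+1-l\le s-1$, so that $1\le n+1-l+a\le p-2$. None of these contents equals $n-m$ in $\kk$, which is a contradiction.
\end{proof}

\section{Surjectivity}\label{SecSurj}

For completeness we derive \cite[Theorem~B]{CEKO}. The dimension count is the one used there, except that Theorem~\ref{TA} takes the place of the input from characteristic zero.

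\subsection{A dimension count}

\begin{corollary}
Suppose that $m\geq n$.
\begin{enumerate}
\item[{\rm (i)}] For $r_p(m,n)<r\le m+n+mn$, both injectivity and surjectivity of $\Phi^{(r)}_{m|n}$ fail.
\item[{\rm (ii)}] Such an $r$ exists whenever $mn\neq0$ and $m+n\ge p$.
\end{enumerate}
\end{corollary}
\begin{proof}
For part (i), note that the elements of $S_r$ act on tensor superspace by integer matrices. By Theorem~\ref{TA}, these $r!$ matrices are linearly independent modulo any odd prime greater than $m+n$, and hence over $\mathbb Q$. Commuting with the coaction of the coordinate ring of $GL(m|n)$ is a system of linear equations with integer coefficients, independent of the field. It has at least $r!$ independent solutions over $\mathbb Q$, and therefore also over $\kk$. The image of $\Phi^{(r)}_{m|n}$ has dimension less than $r!$, since $r>r_p(m,n)$.

For part (ii), replacing each minimum in \eqref{Eqt} by its second argument gives $m+n+mn$. Under our assumptions, this strictly increases the term $i=n$.
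\end{proof}

\end{document}
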